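\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\dlpcfv}{\ensuremath{\mathsf{d}\ell\mathsf{PCF_V}}}
\newcommand{\PCF}{\textsf{PCF}}
\newcommand{\Nat}{\mathtt{Nat}}
\newcommand{\nb}[1]{\underline{#1}}
\newcommand{\ifz}[3]{\mathtt{ifz}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\fix}[1]{\mathtt{fix}\ x.#1}
\newcommand{\fc}[3]{\mathop{\bigtriangleup}\nolimits_{#1}^{#2,#3}}
\newcommand{\lin}{\multimap}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Err}{\mathrm{Err}}
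\newcommand{\code}{\mathrm{code}}
\newcommand{\get}{\mathrm{get}}
\newcommand{\pair}{\mathrm{pair}}
\newcommand{\Infer}{\ensuremath{\mathsf{infer}}}
\newcommand{\rn}[1]{\textup{(\textit{#1})}}

\title{Linear Dependent Types by Guessing and Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main result of Dal Lago and Petit's \emph{The Geometry of Types} is that inferring a linear dependent type, and hence a time bound, for a \PCF\ term reduces efficiently, soundly and completely to checking first-order proof obligations. We give a short, self-contained proof, based on a different inference procedure with the same interface. The typing rules are read as equations on unknown functions. For each input, a solution is witnessed by a finite table, which a single index term can search for. No auxiliary algorithms are needed, and polarities play no role inside the derivation. This also avoids an obstacle to the original approach: when the equations are oriented into recursive definitions in the natural way, they can be circular even for a program without recursion.
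\end{abstract}

\section{Introduction}

Bounding the running time of a higher-order program is hard, because the cost of a function depends on the functions it receives and on how its result is used. Linear dependent types~\cite{DLG11,DLP12} record this information by first-order \emph{index terms}, which say how many times each function is called, on which arguments, and with which results. A judgement $\vdash_K t:\sigma$ also carries a \emph{weight} $K$, which bounds the cost of evaluating~$t$.

Typability in such a system is undecidable, so inference can only be \emph{relative} to an oracle for first-order statements. Dal Lago and Petit~\cite{DLP13} formulate relative inference for the call-by-value system \dlpcfv\ as follows. From a simply typed term, one computes in polynomial time a judgement, an equational program defining the outputs of the judgement from its inputs, and some proof obligations. \emph{Soundness} says that the judgement has a precise derivation whenever the obligations hold. \emph{Completeness} says that if the term has a precise derivation, then the obligations hold for a suitable choice of the inputs. As a corollary, a closed program is typable exactly when its obligations hold.

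Their procedure builds the equational program in the manner of a token machine. Seven auxiliary algorithms, each with its own lemma, orient equations according to polarities. Completeness then requires the resulting recursive definitions to terminate, which does not follow from the equations having a solution. The long version of~\cite{DLP13} states the two theorems (in its Section~4.6) without proofs, and Section~\ref{sec:glance} below shows that termination can fail.

We prove these statements, for open terms of arbitrary type, with a procedure that does not orient the equations at all. It is not the procedure of~\cite{DLP13}, but its inputs, the form of its outputs and its guarantees are the same. The whole proof is in Section~\ref{sec:inference}. It consists of three short lemmas and uses only the typing rules, recalled in Section~\ref{sec:formal}. The corollary on programs needs one more fact, namely that a typable program is \emph{precisely} typable. We prove this from scratch in Section~\ref{sec:programs}, together with the optimality of the inferred weight. Earlier work is discussed in Section~\ref{sec:related}.

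\section{The Argument at a Glance}\label{sec:glance}

Consider the program
\[
  \bigl(\lambda f.\,(\lambda y.\,\ifz{y}{f\,\nb0}{\nb0})\,(f\,\nb1)\bigr)\,(\lambda z.z),
\]
which evaluates to $\nb0$. The type of $f$ lists the calls to $f$: call number $c$ has an argument $\mathrm{in}(c)$ and a result $\mathrm{out}(c)$. In an application, the typing rule numbers the calls made by the function \emph{before} those made by its argument. Thus, if the abstraction over $y$ makes $m$ calls, then $f\,\nb1$ is call number~$m$. Writing $y$ also for the value of that variable, we get
\begin{equation}\label{eq:example}
  m=1-y,\qquad y=\mathrm{out}(m),\qquad \mathrm{out}(c)=\mathrm{in}(c),\qquad
  \mathrm{in}(c)=\begin{cases}0&\text{if }c<m,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
As equations on numbers these are easy to solve: $\mathrm{in}(m)=1$, so $y=1$ and $m=0$. As recursive definitions they are circular. To compute $m$ one needs $y$, hence $\mathrm{in}(m)$, hence $m$ again, and in the least solution $m$ is undefined.

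The contraction step of~\cite{DLP13} is specified there, but its code is not given. If it is implemented by the evident case distinction, the procedure produces the definitions~\eqref{eq:example}, up to trivial rules, and the obligation that $m+1$ be defined. A typable program then receives an invalid obligation. The cause is that the order of calls in a type need not be their order in time.

We therefore keep equations such as~\eqref{eq:example} as things to be \emph{checked}. Every index variable introduced by a typing rule is bounded. So, once the input is fixed, checking a solution inspects only finitely many of its values, and these fit into one natural number. The equational program looks for that number, and the only proof obligation is that it finds one.

\section{The Type System, Formally}\label{sec:formal}

This section recalls \dlpcfv~\cite{DLP12,DLP13} and fixes our conventions.

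\subsection{Terms and Indexes}

Terms and indexes are given by
\begin{align*}
  t,u,s&::=x\mid\nb n\mid\mathtt s(t)\mid\mathtt p(t)\mid\lambda x.t\mid t\,u\mid\fix t\mid\ifz tus,\\
  I,J,K&::=a\mid f(I_1,\dots,I_n)\mid\textstyle\sum_{a<I}J\mid\fc aIJK.
\end{align*}
Numerals, abstractions and fixpoints are \emph{values}. Simple (\PCF) types are built from $\Nat$ and $\Rightarrow$, and fixpoints are taken at function types only. The symbols $0$, $1$, $+$ and truncated $-$ are built in, and $\sg(I)$ abbreviates $1-(1-I)$. The \emph{forest cardinality} is defined recursively by
\[
  \fc ai0K(a)=0,\qquad
  \fc ai{j+1}K(a)=m+1+\fc a{i+m+1}{K(i+m)}K(a),\quad\text{where }m=\fc aijK(a).
\]
Thus $\fc aijK(a)$ counts the nodes of a forest of $j$ trees, numbered in pre-order from $i$, in which node $a$ has $K(a)$ children. It is undefined if this forest is infinite.

A \emph{structure} assigns partial functions on $\mathbb N$ to function symbols, and a \emph{valuation} $\rho$ assigns numbers to index variables. Function symbols are strict, whereas a sum evaluates only its bound and the summands within range. In particular $\sum_{z<\sg(I)}J$, with $z$ fresh, is a conditional that evaluates $J$ only if $I>0$. If an index has a value, its evaluation is finite, and so consults finitely many values of the structure.

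An \emph{equational program} is a finite set of rules $f(\vec a):=I$, at most one for each symbol. A symbol that is not built in and has no rule is \emph{unspecified}. We write $\E$ for programs with no unspecified symbol, and identify such a program with the least structure satisfying its rules.

A \emph{constraint} $I\le J$ holds when both sides are defined and in that order, and similarly for $<$ and $=$. Let $\phi$ be a list of index variables and $\Phi$ a set of constraints on them. We write $\phi;\Phi\vDash_\E I\le J$ if $I\le J$ holds at every valuation satisfying $\Phi$. A \emph{side condition} $\phi;\Phi\vDash I{\downarrow}$ is \emph{valid} in $\E$ if $\phi;\Phi\vDash_\E I\le I$.

\subsection{Types}

Linear types and modal types are, respectively,
\[
  A,B::=\sigma\lin\tau,\qquad\qquad \sigma,\tau::=\Nat[I,J]\mid[a<I]\cdot A.
\]
The first modal type is an interval, written $\Nat[I]$ when its two ends are the same. The second binds $a$ in $A$ and describes a function which can be used $I$ times; $I$ is its \emph{potential}. Erasing all indexes from a type or a derivation gives its \PCF\ \emph{skeleton}. Subtyping, under given $\phi;\Phi$ and $\E$, is defined by three clauses:
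\begin{itemize}
\item $\Nat[I,J]\sub\Nat[K,H]$ if $K\le I$ and $J\le H$;
\item $\sigma\lin\tau\sub\sigma'\lin\tau'$ if $\sigma'\sub\sigma$ and $\tau\sub\tau'$;
\item $[a<I]\cdot A\sub[a<J]\cdot B$ if $J\le I$, and $A\sub B$ under the further constraint $a<J$.
\end{itemize}
\emph{Equivalence}, written $\equiv$, is subtyping in both directions.

In the following schemas, a metavariable may depend on the ambient variables $\phi$ and on its displayed arguments, and on nothing else. Substitution is written as application. Sums of modal types are partial operations, defined exactly on these patterns:
\begin{equation}\label{eq:sums}
\begin{gathered}
  [c<I]\cdot A(c)\ \uplus\ [c<J]\cdot A(I+c)\ =\ [c<I+J]\cdot A(c),\\
  \textstyle\sum_{a<I}\,[c<J(a)]\cdot A\bigl(c+\sum_{e<a}J(e)\bigr)\ =\ \bigl[c<\sum_{a<I}J(a)\bigr]\cdot A(c),\\
  \textstyle\Nat[I,J]\uplus\Nat[I,J]\ =\ \sum_{a<K}\Nat[I,J]\ =\ \Nat[I,J].
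\end{gathered}
\end{equation}
A context gives a modal type to every term variable in scope. Sums and subtyping extend to contexts entry by entry. Judgements have the form $\phi;\Phi;\Gamma\vdash^\E_K t:\tau$, and their rules are in Figure~\ref{fig:rules}.

\begin{figure}[t]
\begin{gather*}
  \frac{}{\Gamma,x:\sigma\vdash_0x:\sigma}\,\rn{Ax}
  \qquad
  \frac{}{\Gamma\vdash_0\nb n:\Nat[n]}\,\rn{n}
  \qquad
  \frac{\Gamma\vdash_It:\sigma\quad\Delta\sub\Gamma\quad\sigma\sub\tau\quad I\le J}{\Delta\vdash_Jt:\tau}\,\rn{Subs}
  \\[1.5ex]
  \frac{\Gamma\vdash_Mt:\Nat[I,J]}{\Gamma\vdash_M\mathtt s(t):\Nat[I+1,J+1]}\,\rn{s}
  \qquad
  \frac{\Gamma\vdash_Mt:\Nat[I,J]}{\Gamma\vdash_M\mathtt p(t):\Nat[I-1,J-1]}\,\rn{p}
  \\[1.5ex]
  \frac{a<I;\ \Gamma(a),x:\sigma(a)\vdash_{K(a)}t:\tau(a)}
       {\sum_{a<I}\Gamma(a)\vdash_{I+\sum_{a<I}K(a)}\lambda x.t:[a<I]\cdot(\sigma(a)\lin\tau(a))}\,(\lin)
  \\[1.5ex]
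  \frac{\Gamma\vdash_Kt:[a<1]\cdot(\sigma(a)\lin\tau(a))\qquad\Delta\vdash_Mu:\sigma(0)}
       {\Gamma\uplus\Delta\vdash_{K+M}t\,u:\tau(0)}\,\rn{App}
  \\[1.5ex]
  \frac{\Gamma\vdash_Mt:\Nat[J,K]\qquad J\le0;\ \Delta\vdash_Nu:\tau\qquad K\ge1;\ \Delta\vdash_Ns:\tau}
       {\Gamma\uplus\Delta\vdash_{M+N}\ifz tus:\tau}\,\rn{If}
  \\[1.5ex]
  \frac{\begin{array}{c}
     b<H;\ \Gamma(b),x:[a<I(b)]\cdot A(a,b)\vdash_{J(b)}t:[a<1]\cdot B(a,b)\\[.5ex]
     b<H,\ a<I(b);\ B\bigl(0,\,b+1+\fc e{b+1}aI(e)\bigr)\sub A(a,b)
  \end{array}}
  {\sum_{b<H}\Gamma(b)\vdash_{H+\sum_{b<H}J(b)}\fix t:[a<K]\cdot B\bigl(0,\fc e0aI(e)\bigr)}\,\rn{Fix}
\end{gather*}
\caption{The rules of \dlpcfv. Only additions to the ambient $\phi;\Phi$ are shown. In \rn{Fix}, $H$ abbreviates $\fc e0KI(e)$; the two indexes substituted for $b$ number the $a$-th child of $b$ and the $a$-th root of that forest.}
\label{fig:rules}
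\end{figure}

We consider only \emph{well-defined} judgements, whose weight $K$ satisfies $K\le K$ and whose types $\sigma$ satisfy $\sigma\sub\sigma$. This is implicit in~\cite{DLP13}, where $\sub$ is taken to be a preorder; without it, \rn{Fix} would type divergent programs with an undefined weight. By reflexivity and transitivity, we can assume that every syntax-directed rule in a derivation is followed by exactly one \rn{Subs}.

\subsection{Precision}

\begin{definition}\label{def:precise}
A derivation is \emph{precise} if
\begin{enumerate}
\item all its base types have the form $\Nat[I]$;
\item its subtyping premises hold as equivalences, and its inequalities on weights as equalities;
\item in \rn{Ax} and \rn{n}, all function types in the discarded context $\Gamma$ have potential $0$.
\end{enumerate}
A judgement is precise if it has a precise derivation.
\end{definition}

This is the notion with which the procedure of~\cite{DLP13} works (see Sections~4.2.1 and~4.5 there). If one prefers to omit the third clause, Section~\ref{sec:inference} remains correct with unknown potentials in place of the zeros. Definition~3.1 of~\cite{DLP13} asks instead for a judgement that is least among all judgements for the same term. This cannot be taken literally at function types: $\lambda x.x$ has type $[a<n]\cdot(\Nat[0]\lin\Nat[0])$ for every $n$, and no type lies below all of these. For closed programs, Theorem~\ref{thm:programs} gives that property too.

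\section{Relative Type Inference}\label{sec:inference}

The input of the procedure consists of $\phi$, $\Phi$ and a \PCF\ derivation $d$ for a term $t$. Its output consists of a judgement $\J$, an equational program $\A$ and a set $\R$ of side conditions.

\subsection{Preliminaries}

We first recall the form which~\cite{DLP13} requires of the output. A type is \emph{primitive for $\phi$} if each of its indexes is a function symbol applied to $\phi$ and to the variables bound above that position. An example is $[a<h(\phi)]\cdot(\Nat[g(\phi,a)]\lin\Nat[f(\phi,a)])$. The symbol of a base type is \emph{positive} and that of a potential is \emph{negative}; polarity is reversed on the left of $\lin$ and of $\vdash$. In the example $g$ and $h$ are negative. They are the inputs, to be supplied by the environment.

A judgement is \emph{correctly specified} by $\A$ if its types are primitive for $\phi$, its negative symbols are unspecified, and $\A$ defines its positive symbols and its weight from the negative symbols alone.

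An \emph{interpretation} $\mu$ of $\A$ in $\E$ maps each unspecified symbol $g(\vec a)$ of $\A$ to an index over the signature of $\E$, with free variables among $\vec a$. Here $\A$ and $\E$ share only built-in symbols. Side conditions are \emph{valid under $\mu$} if they are valid in $\A\cup\E\cup\{g(\vec a):=\mu(g)\}_g$.

\subsection{The Generic Derivation}

Going up from the root of $d$, attach to each node a \emph{generic instance} of the corresponding rule of Figure~\ref{fig:rules}. Its ambient variables $\psi$ and constraints are those prescribed by the instance below it, and are $\phi;\Phi$ at the root. It is obtained in two steps.
\begin{enumerate}
\item Write out the rule with the skeletons given by $d$. List contexts entry by entry, using the patterns~\eqref{eq:sums} for those which are summed. Make base types singletons, and give potential $0$ to discarded functions.
\item Replace each index metavariable by a fresh function symbol applied to $\psi$ and to the displayed arguments. Replace each type metavariable by a primitive type over the same variables, made of distinct fresh symbols.
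\end{enumerate}
Join the conclusion of each instance to the matching premise below it by one \rn{Subs}. At the root, use one more \rn{Subs} to reach
\[
  \J\ =\ \bigl(\phi;\Phi;\Gamma\vdash_{k(\phi)}t:\tau\bigr),
\]
whose types are primitive for $\phi$ and whose symbols, including $k$, are again distinct and fresh. We call all the fresh symbols \emph{unknowns}. Every occurrence of an unknown has $\phi$ as its first arguments.

This tree is a precise derivation as soon as the weights and types compared in \rn{Subs}, and in the second premise of \rn{Fix}, are equal or equivalent. Equivalences decompose into equalities. Indeed, $\Nat[I]\equiv\Nat[J]$ means $I=J$, while $[a<I]\cdot(\sigma\lin\tau)\equiv[a<J]\cdot(\sigma'\lin\tau')$ means $I=J$ together with $\sigma\equiv\sigma'$ and $\tau\equiv\tau'$ under $a<I$. We obtain a finite set $\C$ of equations of the form
\begin{equation}\label{eq:guarded}
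  \phi,\vec a\,;\ \Phi,G_1,\dots,G_m\ \vDash\ I=J.
\end{equation}
The \emph{guards} $G_i$ are listed in the order in which they were added. Each is either a bound $a<L$, which introduces one of the variables $\vec a$, or a test $L\le0$ or $L\ge1$. A structure \emph{solves $\C$ at} a valuation $\rho$ of $\phi$ if each equation holds at all extensions of $\rho$ satisfying its guards.

\begin{lemma}[Genericity]\label{lem:generic}\leavevmode
\begin{enumerate}
\item If $\E$ solves $\C$ at every $\rho$ satisfying $\Phi$, then $\J$ is derivable and precise for $\E$.
\item Suppose $\phi;\Phi;\Delta\vdash^\E_Kt:\sigma$ has a precise derivation with skeleton $d$. Then some structure $\M$ solves $\C$ at every $\rho$ satisfying $\Phi$, and each symbol of $\J$ denotes in $\M$ the index at the same position in the given judgement.
\end{enumerate}
\end{lemma}
\begin{proof}
The first point holds by construction. All judgements in the tree are well defined, because each is one side of a \rn{Subs} whose equalities hold.

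For the second, let each syntax-directed rule of the given derivation be followed by exactly one \rn{Subs}. Each such rule arises from the schema of step~1 by giving values to the metavariables. Let every unknown denote the function defined, in $\E$, by the index at its position in these values, or in the final judgement. There is no conflict, since distinct metavariables have distinct unknowns. The arguments to which unknowns are applied are defined wherever the guards hold: they are variables, $0$, the offsets of~\eqref{eq:sums}, and numbers of nodes in the forest of a \rn{Fix}, which is finite as its weight is defined. So applying an unknown agrees with substituting into the index it denotes. The equations of $\C$ now say exactly what the side premises of the given derivation say.
\end{proof}

Next we collect $\C$ into one index. According to whether a guard $G$ is $a<L$, $L\le0$ or $L\ge1$, let $\sum_G$ stand for $\sum_{a<L}$, $\sum_{z<1-L}$ or $\sum_{z<L}$, with $z$ fresh. Let $\Err$ be obtained by adding up, over all the equations~\eqref{eq:guarded}, the indexes
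\[
  \textstyle\sum_{G_1}\cdots\sum_{G_m}\bigl((I-J)+(J-I)\bigr).
\]
The free variables of $\Err$ are in $\phi$, and its symbols are unknowns or built in.

\begin{lemma}[Checking]\label{lem:check}
A structure solves $\C$ at $\rho$ iff it gives $\Err$ the value $0$ at $\rho$.
\end{lemma}
\begin{proof}
A sum has value $0$ iff its bound is defined and all summands within range have value $0$. So we only have to see that, in a solution, the index $L$ of a guard $G_i$ is defined whenever $G_1,\dots,G_{i-1}$ hold. This is because $L$ is a side, or a summand of a side, of an equation with exactly those guards. The bounds $I$ of $(\lin)$ and $H$ of \rn{Fix} occur in the weight of the conclusion. The bound $I(b)$ of \rn{Fix} and the index tested by \rn{If} are outermost indexes of types in the first premise. Finally, a bound added when decomposing an equivalence is equated at that same step.
\end{proof}

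\subsection{The Procedure}

Let $\get(w,i)$ be the exponent of the $i$-th prime in $w+1$. As $w$ varies, $\get(w,\cdot)$ ranges over exactly the functions $\mathbb N\to\mathbb N$ with finite support. Let $\pair$ be Cantor's pairing function. Both are primitive recursive, so they are defined by a fixed program $\mathcal L$, with sums serving as conditionals. If $f$ is the $j$-th unknown, its \emph{table in $w$} is the index
\[
  f^w(a_1,\dots,a_n)\ =\ \get\bigl(w,\pair(j,\pair(a_1,\dots\pair(a_n,0)\dots))\bigr).
\]
Call an unknown \emph{internal} unless it is a negative symbol of $\J$. Take a fresh variable $w$, and let $\Err^w$ be $\Err$ with every internal $f$ replaced by $f^w$. We define $\Infer(\phi;\Phi;d)=(\J;\A;\R)$, where $\A$ consists of $\mathcal L$ and the rules
\begin{align}
  \code(\phi)&:=\bigl(\fc w01\sg(\Err^w)\bigr)-1,\label{eq:code}\\
  f(\phi,\vec a)&:=f^{\code(\phi)}(\phi,\vec a)\qquad\text{for each internal }f,\label{eq:read}
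\end{align}
and where
\[
  \R=\{\,\phi;\Phi\vDash\code(\phi){\downarrow}\,\}.
\]
The forest in~\eqref{eq:code} is the chain $0,1,2,\dots$, which ends at the first node without a child. So $\code(\phi)$ is the least $w$ with $\Err^w=0$, provided there is one and $\Err^w$ is defined for all smaller $w$. Otherwise it is undefined.

\begin{proposition}
\Infer\ runs in polynomial time. The skeleton of $\J$ is the conclusion of $d$, and $\J$ is correctly specified by $\A$.
\end{proposition}
\begin{proof}
Let $N$ be the size of the input, with the types in $d$ written in full and numerals in unary, as they are in indexes. There are $O(N)$ unknowns, each of arity $O(N)$, and $O(N)$ equations, each with $O(N)$ guards. Every side and every guard is a numeral or follows one of finitely many patterns from Figure~\ref{fig:rules} and~\eqref{eq:sums}. So $\Err$ and $\A$ can be written down in polynomial time. The types of $\J$ are primitive with the right skeletons by construction, and the unspecified symbols of $\A$ are exactly the negative symbols of $\J$.
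\end{proof}

\subsection{Correctness}

\begin{lemma}[Guessing]\label{lem:guess}
Let $\E\supseteq\A$, and let $\rho$ be a valuation of $\phi$.
\begin{enumerate}
\item If $\code(\rho)$ is defined in $\E$, then $\E$ solves $\C$ at $\rho$.
\item Suppose that $g(\rho,\cdot)$ is total in $\E$ for each negative symbol $g$ of $\J$, and that a structure $\M$ agreeing with $\E$ on these functions solves $\C$ at $\rho$. Then $\code(\rho)$ is defined in $\E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first point, let $w=\code(\rho)$, so that $\Err^w=0$ at $\rho$. By~\eqref{eq:read}, $f(\rho,\cdot)=f^w(\rho,\cdot)$ for every internal $f$. Hence $\Err=0$ at $\rho$, and Lemma~\ref{lem:check} applies.

For the second, $\Err$ evaluates to $0$ in $\M$ at $\rho$, by Lemma~\ref{lem:check}. This evaluation consults finitely many values of the internal unknowns. Choose $w$ whose tables contain these values. Then $\Err^w$ evaluates in the same way in $\E$, again to $0$.

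It remains to see that the search cannot get stuck earlier. In fact $\Err^w$ is defined at $\rho$ for \emph{every} $w$. Tables and negative symbols are total there, so only a forest cardinality could be undefined. But each forest in $\Err^w$ is described by the table of the internal unknown $I$ of an instance of \rn{Fix}. That table has finite support, so only finitely many nodes have children, and the forest is finite.
\end{proof}

\subsubsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
Let $\Infer(\phi;\Phi;d)=(\J;\A;\R)$ and $\E\supseteq\A$. If $\R$ is valid in $\E$, then $\J$ is derivable and precise for $\E$. Conversely, if $\J$ is derivable for $\E$, then $\R$ is valid in $\E$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:guess}(1) and Lemma~\ref{lem:generic}(1). If $\J$ is derivable, its weight $k(\phi)$ is defined under $\Phi$, and by~\eqref{eq:read} so is $\code(\phi)$.
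\end{proof}

\subsubsection{Completeness}

\begin{theorem}[Completeness]\label{thm:complete}
Suppose that $\phi;\Phi;\Delta\vdash^\E_Kt:\sigma$ has a precise derivation with skeleton $d$, and let $\Infer(\phi;\Phi;d)=(\J;\A;\R)$. Then $\R$ is valid under some interpretation $\mu$ of $\A$ in $\E$.
\end{theorem}
\begin{proof}
In $\Delta$ and $\sigma$, replace each index $L$, lying under the binders $a_1<I_1,\dots,a_n<I_n$ (outermost first), by
\[
  \textstyle\sum_{z_1<\sg(I_1-a_1)}\cdots\sum_{z_n<\sg(I_n-a_n)}L.
\]
Under $\Phi$, this equals $L$ within the bounds and $0$ outside them. The new types are equivalent to the old ones, so the new judgement still has a precise derivation with skeleton $d$. Its indexes are now defined for all values of the $a_i$.

Let $\mu(g)$ be the new index at the position of $g$, and let $\M$ be given by Lemma~\ref{lem:generic}(2) for the new judgement. At every $\rho$ satisfying $\Phi$, the program $\A\cup\E\cup\{g(\vec a):=\mu(g)\}_g$ and the structure $\M$ meet the hypotheses of Lemma~\ref{lem:guess}(2). So $\code(\rho)$ is defined.
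\end{proof}

Note that $\E$ need not be universal.

\section{Type Inference for Programs}\label{sec:programs}

Completeness starts from a precise derivation. For first-order programs we now show that any derivation will do, and that the inferred weight is the best possible. The argument is the usual one for non-idempotent intersection types~\cite{dC18,Ehr12,BKV17}.

Terms here carry their \PCF\ types, which reduction preserves. Reduction is weak, left-to-right call-by-value. The steps
\[
  (\lambda x.t)\,v\to t[v/x],\qquad\qquad(\fix t)\,v\to t[\fix t/x]\,v
\]
have \emph{cost} $1$, and the usual steps for $\mathtt s$, $\mathtt p$ and $\mathtt{ifz}$ on numerals have cost $0$.

\subsection{Ground Derivations}

At a valuation, a type evaluates to a \emph{ground type} $\alpha$. This is an interval $[l,m]$ or a finite list $\langle\alpha_a\lin\beta_a\rangle_{a<n}$, the value of $[a<I]\cdot A$ being the list of the values of $A$. Subtyping on lists drops a suffix and compares the remaining entries. The sum of a family of lists is their concatenation, and an interval is the sum of any number of copies of itself, including none.

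\emph{Ground derivations} use the rules of Figure~\ref{fig:rules} with ground types and numerical weights. In \rn{If}, the premise for a branch is present only when its test is true. The rules for functions become
\[
  \frac{\bigl(\Gamma_a,x:\alpha_a\vdash_{k_a}t:\beta_a\bigr)_{a<n}}
       {\sum_a\Gamma_a\vdash_{\sum_a(1+k_a)}\lambda x.t:\langle\alpha_a\lin\beta_a\rangle_{a<n}}
  \qquad
  \frac{\bigl(\Gamma_b,x:\langle B_c\rangle_{c\text{ child of }b}\vdash_{k_b}t:\langle B_b\rangle\bigr)_{b\in F}}
       {\sum_b\Gamma_b\vdash_{\sum_b(1+k_b)}\fix t:\langle B_r\rangle_{r\text{ root of }F}}
\]
where $F$ is a finite ordered forest, traversed in pre-order. A ground derivation is \emph{precise} if it has no \rn{Subs}, its intervals are singletons, and the lists discarded by its axioms are empty.

\begin{lemma}[Unfolding and Folding]\label{lem:fold}\leavevmode
\begin{enumerate}
\item If a judgement is derivable and $\rho$ satisfies its constraints, then its value at $\rho$ has a ground derivation, which is precise if the judgement is.
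\item Given a precise ground derivation for the term typed by $d$, and any $\rho$, some structure solves $\C$ at $\rho$ and makes $\J$ evaluate to the conclusion of that derivation.
\end{enumerate}
\end{lemma}
\begin{proof}
The first point is an induction on the derivation. Evaluation preserves sums and subtyping, and turns equivalence into equality. Use the induction hypothesis once for each $a<I$ in $(\lin)$, for each $b<H$ in \rn{Fix}, and for each branch of \rn{If} whose test holds. In \rn{Fix}, let $B_b$ be the value of $B(0,b)$. The second premise allows a \rn{Subs} changing the type of $x$ to $\langle B_c\rangle_{c\text{ child of }b}$. In the precise case every \rn{Subs} becomes an identity and is omitted.

For the second point, name each ground rule instance by a valuation. The last instance is named $\rho$. Passing to premise number $a$ of $(\lin)$, or to the premise with pre-order number $b$ of \rn{Fix}, extends the name by that number; other rules keep it. Instances over the same node of $d$ have distinct names, and the unknowns of that node take the name as their first arguments. So we can set their values separately for each instance, in such a way that the generic rule evaluates to it. In~\eqref{eq:sums}, the potentials are the lengths of the lists and $A$ enumerates their concatenation. In \rn{Fix}, $K$ counts the roots, $I(b)$ counts the children of $b$, $B(0,b)$ is $B_b$, and $A(a,b)$ is $B_c$ for the $a$-th child $c$ of $b$. The other metavariables, and the symbols of $\J$, are read off directly.

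By induction from the root, the extensions of $\rho$ satisfying the guards of a node are exactly the names of the instances over it. At these valuations, the two sides of every comparison in the generic derivation have the same value. So $\C$ is solved at $\rho$.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
Let $v$ be a closed value of the same \PCF\ type as $x$. For ground derivations:
\begin{enumerate}
\item if $\Gamma,x:\alpha\vdash_it:\beta$ and $\vdash_jv:\alpha$, then $\Gamma\vdash_{i+j}t[v/x]:\beta$, precisely if both hypotheses are precise;
\item if $\Gamma\vdash_kt[v/x]:\beta$ precisely, then $\Gamma,x:\alpha\vdash_it:\beta$ and $\vdash_jv:\alpha$ precisely, for some $\alpha$ and $i+j=k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first the derivations of $v$. The types of a numeral are the intervals containing it, and its precise weight is $0$. For an abstraction or a fixpoint, a final \rn{Subs} can be removed without increasing the weight: delete the premises (or trees) of the dropped entries, and move the subtyping into the remaining premises (or root premises). Each entry of the list then has its own premise or its own tree, and these can be regrouped at will. Two facts follow. A derivation of $\vdash_jv:\sum_h\alpha_h$ \emph{splits} into derivations of $\vdash_{j_h}v:\alpha_h$ with $\sum_hj_h\le j$; if it is precise, so are they, and $\sum_hj_h=j$. Conversely, any finite family of precise derivations of $v$, possibly empty, \emph{merges} into one whose type and weight are the sums of theirs.

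The first point is an induction on the derivation for $t$. At an axiom for $x$, take the derivation of $v$ and add the discarded variables $\Gamma$: intervals and empty lists can be added throughout, and other lists by \rn{Subs}. At any other axiom, delete $x$ and raise the weight to $j$, which is $0$ in the precise case. At \rn{Subs}, apply the subtyping for $x$ to $v$ first. In every other rule, $\alpha$ is the sum of the types of $x$ in the premises, the branches of a conditional sharing one summand and one weight. Split the derivation of $v$ accordingly, use the induction hypothesis and reapply the rule, raising the weight if needed in the imprecise case.

The second point is an induction on $t$. If $t=x$, take $\alpha=\beta$. The variables of $\Gamma$ do not occur in $v$, so in a precise derivation they carry only singletons and empty lists; they can be erased from it and discarded by the axiom for $x$. If $t\ne x$, apply the induction hypothesis to all the premises, if any, merge the resulting derivations of $v$, and reapply the rule.
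\end{proof}

\begin{proposition}\label{prop:cost}
Let $t$ be a closed term of type $\Nat$. If $\vdash_kt:[l,m]$ has a ground derivation, then $t$ evaluates to a numeral in $[l,m]$ at cost at most $k$, and exactly $k$ if the derivation is precise. Conversely, if $t$ terminates, it has a precise ground derivation.
\end{proposition}
\begin{proof}
Let $u\to u'$ be a step of cost $e$ between closed terms. We claim that $\vdash_ku:\beta$ implies $k\ge e$ and $\vdash_{k-e}u':\beta$, preserving precision, and that a precise $\vdash_ku':\beta$ gives a precise $\vdash_{k+e}u:\beta$. The position being reduced is typed by exactly one subderivation, whose weight enters additively. So it is enough to consider a redex whose derivation does not end with \rn{Subs}. We remove any final \rn{Subs} on a function value as in the previous proof.
\begin{itemize}
\item A derivation for $(\lambda x.s)\,v$ consists of $x:\alpha\vdash_is:\beta$ and $\vdash_jv:\alpha$, and has weight $1+i+j$. The two claims are the two points of Lemma~\ref{lem:subst}.
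\item In $(\fix s)\,v$, the function is typed by one tree. This consists of a root premise $x:\alpha\vdash_is:\langle B\rangle$ and of the forest of its subtrees, which is a derivation of $\vdash_j\fix s:\alpha$. Its weight is $1+i+j$, and Lemma~\ref{lem:subst} again gives both claims.
\item The other redexes inspect a numeral, whose type is an interval containing it. So the result of $\mathtt s$ or $\mathtt p$ lies in the shifted interval, and the premise for the selected branch of $\mathtt{ifz}$ is present. Backwards, give the numeral its singleton type.
\end{itemize}
Along a reduction from a typed term, steps of cost $1$ decrease the weight. Steps of cost $0$ preserve it and decrease the number of constructors, counting a numeral as one. So the reduction ends, necessarily in a numeral. This has type $[l,m]$, and weight $0$ in the precise case. For the converse, type the final numeral precisely and go backwards.
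\end{proof}

\subsection{Typability and Optimality}

Let $d$ derive $x_1:\Nat,\dots,x_r:\Nat\vdash t:\Nat$, where $r\ge0$, and let $\phi=a_1,\dots,a_r$. Then $\Infer(\phi;\emptyset;d)$ returns $\A$, $\R$ and a judgement
\[
  \phi;\emptyset;\ x_1:\Nat[g_1(\phi)],\dots,x_r:\Nat[g_r(\phi)]\ \vdash_{k(\phi)}\ t:\Nat[f(\phi)].
\]
Put $\E=\A\cup\{g_i(\phi):=a_i\}_{i\le r}$.

\begin{theorem}\label{thm:programs}
The following are equivalent:
\begin{enumerate}
\item $\R$ is valid in $\E$;
\item some judgement $\phi;\emptyset;(x_i:\Nat[a_i])_{i\le r}\vdash_Kt:\Nat[I,J]$ is derivable, for some equational program;
\item $t[\nb{n_1}/x_1,\dots,\nb{n_r}/x_r]$ terminates for all $\vec n\in\mathbb N^r$.
\end{enumerate}
In that case $f(\vec n)$ is the result and $k(\vec n)$ is the cost of the evaluation. Moreover, $I\le f(\phi)\le J$ and $k(\phi)\le K$ for every judgement as in point~2.
\end{theorem}
\begin{proof}
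Point~1 implies point~2 by Theorem~\ref{thm:sound}. Given a judgement as in point~2, unfold it at $\vec n$ by Lemma~\ref{lem:fold}(1), and substitute the numerals, which have weight $0$, by Lemma~\ref{lem:subst}(1). Proposition~\ref{prop:cost} gives point~3, with a result between $I$ and $J$ and a cost at most $K$. For the inferred judgement, which is precise, the result and the cost are exactly $f(\vec n)$ and $k(\vec n)$. This also proves the final claims.

Assume point~3 and fix $\vec n$. Proposition~\ref{prop:cost} and Lemma~\ref{lem:subst}(2) give a precise ground derivation for $t$ in the context $(x_i:[n_i,n_i])_{i\le r}$. By Lemma~\ref{lem:fold}(2), $\C$ has a solution at $\vec n$ with $g_i(\vec n)=n_i$. By Lemma~\ref{lem:guess}(2), $\code(\vec n)$ is defined in $\E$.
\end{proof}

For $r=0$ this is the corollary of~\cite{DLP13}: a closed program is typable iff its side conditions are valid. A closed function $s$ of type $\Nat\Rightarrow\Nat$ is analysed by taking $t=s\,x_1$.

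To verify a program, one never has to run the search~\eqref{eq:code} or reason about the coding. Suppose that any equational program with $g_i(\phi)=a_i$ is shown to solve $\C$ at all valuations. Then $\R$ is valid by Lemma~\ref{lem:guess}(2). By Lemma~\ref{lem:generic}(1), that solution also gives a precise derivation, so its weight is the cost and coincides with $k$. Proving a time bound thus amounts to solving the local equations $\C$, by orienting them when this works and by other means when it does not, and bounding the resulting weight.

\section{Related Work}\label{sec:related}

Linear dependent types are due to Dal Lago and Gaboardi~\cite{DLG11}, and their call-by-value version to Dal Lago and Petit~\cite{DLP12}. The statements proved here, the use of primitive types, and the idea of turning type equivalences into equations all come from~\cite{DLP13}, which is the closest work. The set $\C$ is essentially an unoriented form of the equations generated there. Our contribution is the passage from $\C$ to a correctly specified program. It replaces the algorithms for dereliction, contraction, digging, weakening, axioms, substitution and branching, and removes the need for a termination argument about their output. Wuttke's thesis~\cite{Wut21} revisits the metatheory of these systems and their annotation algorithm; we have not been able to compare its proofs with ours in detail. Rajani et al.~\cite{RGGH21} embed linear dependent types into a type theory for amortised analysis, and obtain relative completeness in that way.

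The ingredients of the proof are classical. Reducing inference to equations by instantiating each rule with fresh unknowns is the method of Wand~\cite{Wand87}. Avanzini and Dal Lago~\cite{ADL17} reduce sized-type inference to the satisfiability of constraints on uninterpreted index symbols, which is the counterpart of Lemma~\ref{lem:generic}. Searching for the code of a finite certificate is the idea of Kleene's normal form theorem~\cite{Kleene36}, and coding finite computations is also the usual route to expressiveness in relative completeness results after Cook~\cite{Cook78}.

The ground system of Section~\ref{sec:programs} is a list-based variant of call-by-value non-idempotent intersection types~\cite{Ehr12}. Lemma~\ref{lem:subst} and Proposition~\ref{prop:cost} follow the quantitative method of de Carvalho~\cite{dC18}, surveyed in~\cite{BKV17}. Reading an indexed formula as a family of intersection types is the viewpoint of indexed linear logic~\cite{Ehr19}. A recent combination of grades and intersections is given by Cerda and Dal Lago~\cite{CDL26}.

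\section{Conclusions}

Relative type inference for \dlpcfv\ is sound and complete for two elementary reasons: the rules are directed by the syntax, and their side premises quantify only over bounded ranges once the input is fixed. The first gives a finite system of equations, and the second lets one index term search for its solutions.

The equational program obtained in this way is a blind search, and no longer describes a token machine. The structure of the source term is found in the equations $\C$, which are what one would give to a solver; we have not evaluated this experimentally. It would be interesting to characterise the terms for which orienting $\C$ by polarities already gives terminating definitions.

\end{document}
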